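\documentclass[10pt,a4paper]{article}

\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{mathtools}
\usepackage{enumitem}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{claim}[theorem]{Claim}

\newcommand{\F}{\mathcal F}
\newcommand{\G}{\mathcal G}
\newcommand{\HH}{\mathcal H}
\newcommand{\PP}{\mathcal P}
\newcommand{\Y}{\mathcal Y}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{A short proof of the Frankl--Kupavskii conjecture on the
Erd\H{o}s--Kleitman problem for large matchings}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
    Let $n=(m+1)s-\ell$. Chi and Wang proved that, for fixed $m\ge3$, large $s$
    and $1\le\ell\le(\frac{m+1}{2m+1}-o(1))s$, the largest families in $2^{[n]}$
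    without $s$ pairwise disjoint members are exactly the families
    \[
        P(m,s,\ell;L)\coloneqq\{A\subseteq[n]: |A|+|A\cap L|\ge m+1\},
        \qquad |L|=\ell-1.
    \]
    This settles a conjecture of Frankl and Kupavskii for large $s$. Earlier
    proofs depend on known cases of the Erd\H{o}s Matching Conjecture and on
    stability theorems for it. We give a short, self-contained proof that uses
    only shifting and averaging. It includes the case of equality, and it works
    for all $m\ge2$ in the wider range $1\le\ell\le\frac{m+1}{2m}s-O_m(1)$.
\end{abstract}

\section{Introduction}\label{sec:intro}

Write $[n]\coloneqq\{1,\ldots,n\}$. The subsets of a set $X$ of size exactly
$k$, at most $k$ and at least $k$ form the families $\binom Xk$,
$\binom X{\le k}$ and $\binom X{\ge k}$. A \emph{matching} consists of distinct,
pairwise disjoint sets, and $\nu(\F)$ denotes the largest number of sets in a
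matching contained in the family $\F$.

The Erd\H{o}s Matching Conjecture \cite{ErdosEMC} predicts that every
$\G\subseteq\binom{[n]}k$ with $\nu(\G)\le a$ and $n\ge k(a+1)$ satisfies
\[
    |\G|\le\max\left\{\binom nk-\binom{n-a}k,\ \binom{k(a+1)-1}k\right\}.
\]
Frankl \cite{Frankl2013} proved it for $n\ge(2k-1)a+k$. For large $a$, Frankl
and Kupavskii \cite{FK2022} reached $n\ge\frac{5k-2}3a$, and they obtained a
Hilton--Milner-type stability theorem for $n\ge(2+o(1))ka$ in
\cite{FKstability}. Chi, Sun and Wang \cite{ChiSunWang} recently proved the
conjecture for all $a$ that are large in terms of $k$.

Our subject is the non-uniform version, the Erd\H{o}s--Kleitman problem, which
asks for
\[
    e(n,s)\coloneqq\max\{|\F|:\F\subseteq2^{[n]},\ \nu(\F)<s\}.
\]
Kleitman \cite{Kleitman} solved it for $n\equiv0,-1\pmod s$. Let
$n=(m+1)s-\ell$ with $1\le\ell\le s$. Given $L\in\binom{[n]}{\ell-1}$, call
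$w(A)\coloneqq|A|+|A\cap L|$ the \emph{weight} of $A$, and put
\[
    P(m,s,\ell;L)\coloneqq\{A\subseteq[n]: w(A)\ge m+1\}.
\]
The whole ground set has weight $(m+1)s-1$, so this family has no matching of
size $s$. Its cardinality, which is the same for all $L$, is written
$|P(m,s,\ell)|$.

\begin{conjecture}[Frankl and Kupavskii \cite{FKnonuniform}]\label{conj}
    If $s\ge2$, $m\ge1$ and $1\le\ell\le\lceil s/2\rceil$, then
    $e((m+1)s-\ell,s)=|P(m,s,\ell)|$.
\end{conjecture}

Among the cases verified in \cite{FKnonuniform} are $m=1$ and
$s\ge(m+3)\ell+3$. Kupavskii and Sokolov settled $m=2$ in \cite{KS2025}, and
$\ell\le(1/2-o(1))s$ for fixed $m$ and large $s$ in \cite{KSmore}.
Independently, Chi and Wang proved the following theorem, which covers the whole
conjectured range when $s$ is large.

\begin{theorem}[Chi and Wang \cite{ChiWang}]\label{thm:CW}
    Let $m\ge3$ and $\eps>0$, let $s\ge s_0(m,\eps)$ and
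    $1\le\ell\le(\frac{m+1}{2m+1}-\eps)s$, and put $n=(m+1)s-\ell$. Then
    $e(n,s)=|P(m,s,\ell)|$, and the families $P(m,s,\ell;L)$ with
    $L\in\binom{[n]}{\ell-1}$ are the only extremal families.
\end{theorem}

The argument of \cite{KSmore} can be refined to give the same range, as
reported in \cite{CKSW}. In that paper Chi, Kupavskii, Sokolov and Wang
determine $e(n,s)$ and all extremal families for every $\ell$, provided that
$s\ge s_0(m)$. All three proofs import substantial results on uniform families.
Those in \cite{ChiWang,KSmore} use both the theorem of \cite{FK2022} and the
stability theorem of \cite{FKstability}, while \cite{CKSW} uses the theorem of
\cite{ChiSunWang} and its stability version.

We show that none of these results is needed. We prove the following statement
from first principles.

\begin{theorem}\label{thm:main}
    For every $m\ge2$ there is a constant $C=C(m)$ with the following property.
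    Let $s$ and $\ell$ be integers, and suppose that
    \[
        1\le\ell\le\frac{m+1}{2m}\,s-C,
        \qquad n=(m+1)s-\ell.
    \]
    Then every $\F\subseteq2^{[n]}$ with $\nu(\F)<s$ has at most
    $|P(m,s,\ell)|$ members. The families attaining this bound are exactly the
    families $P(m,s,\ell;L)$ with $L\in\binom{[n]}{\ell-1}$.
\end{theorem}

Since $\frac{m+1}{2m}-\frac{m+1}{2m+1}>\frac1{4m}$, Theorem~\ref{thm:main}
implies Theorem~\ref{thm:CW} with $s_0=4mC$, independently of $\eps$. In view of
\cite{KS2025,CKSW}, our contribution is the proof rather than the range. We do
not treat the sharper result for $m=3$ that is also proved in \cite{ChiWang}.

The main step is Lemma~\ref{lem:low}, which handles all sets of size at most $m$
at once. Its proof adapts that of Frankl \cite{Frankl2013}, who combined a
shadow inequality with an average over random matchings in nested families. We
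run his argument after deleting one member $E$ that lies outside the conjectured
extremal family, and we admit the $(m-1)$-element members into the nested
families. The presence of $E$ yields one extra term in the average. This term
pays for the remaining small sets, and so it replaces the stability theorem.
Kupavskii and Sokolov also delete such a member in the last step of
\cite{KSmore}, but only after stability has located the $m$-th layer. The
trade-off between small sets and missing $(m+1)$-sets, in
Lemma~\ref{lem:high} and Section~\ref{sec:proof}, follows \cite{ChiWang,KSmore}.

Section~\ref{sec:lems} proves the facts about shifting that we need.
Section~\ref{sec:comparison} contains the two averaging arguments, and
Section~\ref{sec:proof} deduces Theorem~\ref{thm:main}.

\section{Definitions and lemmas}\label{sec:lems}

For $x\notin T$ we abbreviate $T\cup\{x\}$ to $T+x$. The \emph{shadow}
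$\partial\G$ of a $k$-uniform family $\G$ consists of all $(k-1)$-subsets of its
members.

Let $i<j$. The \emph{shift} $S_{ij}(\F)$ is obtained from $\F$ by replacing
$T+j$ with $T+i$ for every $T\subseteq[n]\setminus\{i,j\}$ such that $T+j\in\F$
and $T+i\notin\F$. Thus $|S_{ij}(\F)|=|\F|$. A family is \emph{shifted} if no
shift changes it. In other words, replacing an element of a member by a smaller
element outside that member always gives another member. The first lemma is
standard; see \cite{FranklShifting}.

\begin{lemma}\label{lem:shift}
    We have $\nu(S_{ij}(\F))\le\nu(\F)$.
\end{lemma}

\begin{proof}
    Take a matching in $S_{ij}(\F)$ that is not contained in $\F$. Exactly one
    of its members is outside $\F$, and it has the form $T+i$ with $T+j\in\F$.
    If another member has the form $T'+j$, then $T'+i\in\F$, since $T'+j$ was
    not moved. Hence exchanging $i$ and $j$ gives a matching in $\F$.
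\end{proof}

Next is the shifted case of Frankl's shadow inequality. We reproduce his short
proof.

\begin{lemma}[Frankl \cite{Frankl2013}]\label{lem:shadow}
    Let $k\ge1$. If $\G\subseteq\binom{[N]}k$ is shifted and $\nu(\G)\le a$,
    then $|\G|\le a|\partial\G|$.
\end{lemma}

\begin{proof}
    We use induction on $N$, for all $k$ simultaneously. The case $k=1$ is
    clear. If $N<k(a+1)$, then a $(k-1)$-set lies in at most $ka$ members of
    $\G$, so double counting gives $k|\G|\le ka|\partial\G|$.

    Let $k\ge2$ and $N\ge k(a+1)$. The families
    $\G'=\{G\in\G:N\notin G\}$ and $\G''=\{G\setminus\{N\}:N\in G\in\G\}$ are
    shifted on $[N-1]$, and $\nu(\G')\le a$. Also $\nu(\G'')\le a$. Indeed,
    $a+1$ disjoint members of $\G''$ would leave at least $a+1$ elements of
    $[N]$ uncovered, and adding a different one to each would give $a+1$
    disjoint members of $\G$, by shiftedness. Since $\partial\G$ contains the
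    disjoint families $\partial\G'$ and $\{B+N:B\in\partial\G''\}$, induction
    gives
    $|\G|=|\G'|+|\G''|\le a|\partial\G'|+a|\partial\G''|\le a|\partial\G|$.
\end{proof}

For the case of equality we need to undo shifts. Statements of this kind were
proved for other extremal families in \cite{LuczakMieczkowska,CKSW}.

\begin{lemma}\label{lem:unshift}
    Let $m\ge2$, $s\ge3$, $1\le\ell\le s$ and $n=(m+1)s-\ell$. Suppose that
    $\F\subseteq2^{[n]}$ satisfies $\nu(\F)<s$ and $S_{ij}(\F)=P(m,s,\ell;L)$,
    where $|L|=\ell-1$. Then $\F=P(m,s,\ell;L')$ for some $L'$ with
    $|L'|=\ell-1$.
\end{lemma}

\begin{proof}
    Write $P=P(m,s,\ell;L)$. The families $\F$ and $P$ agree on the sets that
    contain both or neither of $i$ and $j$. For each
    $T\subseteq[n]\setminus\{i,j\}$, they contain equally many of the two sets
    $T+i$ and $T+j$. If $i$ and $j$ have the same weight, this number is $0$ or
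    $2$, and so $\F=P$. Otherwise it equals $1$ precisely when $w(T)=m-1$. Give
    each such $T$ the colour $y\in\{i,j\}$ for which $T+y\in\F$.

    Suppose that two disjoint sets $T$ and $T'$ have colours $i$ and $j$. Then
    $T+i$ and $T'+j$ are disjoint members of $\F$ of total weight $2m+1$. The
    rest of $[n]$ has weight $(m+1)(s-2)$ and contains at most $\ell-2\le s-2$
    elements of $L$. It therefore splits into $s-2$ parts of weight $m+1$: put
    the elements of $L$ into different parts, and fill the parts up with
    elements of weight $1$. These parts avoid $i$ and $j$, so they lie in $\F$.
    This contradicts $\nu(\F)<s$.

    Thus disjoint coloured sets have the same colour. There are
    $n-\ell\ge3(m-1)$ elements outside $L\cup\{i,j\}$, so any two coloured sets
    are both disjoint from a third. Hence only one colour $y$ occurs, and we can
    take $L'=(L\setminus\{i,j\})+y$.
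\end{proof}

\section{Comparison setup}\label{sec:comparison}

Fix $m\ge2$. Constants implied by $O(\cdot)$ depend only on $m$. For
$\F\subseteq2^{[n]}$, put
\[
    \F_{\le m}\coloneqq\F\cap\binom{[n]}{\le m},
    \qquad
    \Y_{m+1}\coloneqq\binom{[n]}{m+1}\setminus\F.
\]
As in \cite{ChiWang}, a set $E$ of size at most $m$ has \emph{deficit}
$\Delta(E)\coloneqq m+1-|E|\ge1$, and the deficit of a matching is the sum of the
deficits of its members. The empty set is allowed here and needs no special
treatment. For $\G\subseteq\binom{[n]}{\le m}$, let $D(\G)$ be the largest
deficit of a matching in $\G$, with $D(\G)=0$ if $\G$ has no members. For an
integer $a\ge0$, let
\[
    \PP_a\coloneqq\left\{E\in\binom{[n]}{\le m}:|E\cap[a]|\ge\Delta(E)\right\}.
\]
When $n=(m+1)s-\ell$, we have
$P(m,s,\ell;[\ell-1])=\PP_{\ell-1}\cup\binom{[n]}{\ge m+1}$.

The first lemma says that $\PP_a$ is the largest shifted family whose matchings
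all have deficit at most $a$.

\begin{lemma}\label{lem:low}
    There is a constant $C_0=C_0(m)$ such that the following holds for all
    integers $a\ge0$ and $n\ge(2m-1)a+C_0$. If $\G\subseteq\binom{[n]}{\le m}$
    is shifted and $D(\G)\le a$, then $\G\subseteq\PP_a$ or $|\G|<|\PP_a|$.
\end{lemma}

\begin{proof}
    Suppose that there is a set $E\in\G\setminus\PP_a$. List the elements of
    $[a]\setminus E$ as $x_1>x_2>\cdots>x_p$. Since $|E\cap[a]|<\Delta(E)$, we
    have
    \begin{equation}\label{eq:witness}
        \Delta(E)+p>a.
    \end{equation}
    In particular $p\ge1$, because $\Delta(E)\le D(\G)\le a$. Put
    \[
        X\coloneqq[n]\setminus([a]\cup E),
        \qquad
        t\coloneqq\left\lfloor\frac{|X|}{m-1}\right\rfloor,
        \qquad
        M\coloneqq\binom{|X|-1}{m-2}.
    \]
    We take $C_0\ge6m$. Then $|X|\ge n-a-m\ge n/2$, so $n^{m-2}=O(M)$. Moreover,
    $|X|\ge2(m-1)a+C_0-m$, and hence
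    \begin{equation}\label{eq:t}
        t\ge2a+\left\lfloor\frac{C_0-m}{m-1}\right\rfloor.
    \end{equation}
    For $k\in[p]$, define
    \[
        \HH_k\coloneqq
        \left\{B\in\binom X{m-1}:B\in\G\text{ or }B+x_k\in\G\right\}.
    \]
    Shiftedness gives $\HH_1\subseteq\HH_2\subseteq\cdots\subseteq\HH_p$. We
    compare both $|\PP_a\setminus\G|$ and $|\G\setminus\PP_a|$ with $|\HH_1|+M$.

    \begin{claim}\label{cl:loss}
        We have $|\PP_a\setminus\G|\ge(t-a)(|\HH_1|+M)$.
    \end{claim}

    \begin{proof}
        Let $B_1,\ldots,B_t$ be disjoint $(m-1)$-subsets of $X$, which we call
        blocks. Let $h$ be the number of blocks in $\HH_1$, and let $Z$ be the
        number of pairs $(i,j)\in[p]\times[t]$ with $B_j+x_i\notin\G$.

        Suppose that $\HH_k$ contains at least $k$ blocks for every $k\in[p]$.
        Then we can greedily choose distinct blocks $B_{j_k}\in\HH_k$ for
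        $k=1,\ldots,p$. For each $k$, take one of $B_{j_k}$ and $B_{j_k}+x_k$
        that lies in $\G$. Together with $E$, these sets form a matching of
        deficit at least $\Delta(E)+p$. By \eqref{eq:witness}, this contradicts
        $D(\G)\le a$.

        So some $\HH_k$ contains fewer than $k$ blocks. As the families are
        nested, $h+1\le k$, and each of $\HH_1,\ldots,\HH_k$ misses at least
        $t-k\ge t-a$ blocks. Therefore
        \[
            Z\ge k(t-a)\ge(t-a)(h+1).
        \]

        Now choose the blocks uniformly at random, and let
        $N=\binom{|X|}{m-1}$. Each block is uniformly distributed on
        $\binom X{m-1}$, so $\mathbb Eh=t|\HH_1|/N$. The sets $B+x_i$ with
        $B\in\binom X{m-1}$ and $i\in[p]$ are distinct members of $\PP_a$, so
        $\mathbb EZ\le t|\PP_a\setminus\G|/N$. It follows that
        $|\PP_a\setminus\G|\ge(t-a)(|\HH_1|+N/t)$. Finally,
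        $N/t\ge(m-1)N/|X|=M$.
    \end{proof}

    \begin{claim}\label{cl:gain}
        We have $|\G\setminus\PP_a|\le(a+C_1)(|\HH_1|+M)$, where $C_1$ depends
        only on $m$.
    \end{claim}

    \begin{proof}
        We sort the sets $Q\in\G\setminus\PP_a$ into four types.
        \begin{enumerate}[label=(\roman*)]
            \item $Q$ meets $[a]$. Since $|Q|+|Q\cap[a]|\le m$, either
                  $|Q|\le m-2$, or $Q$ has one element in $[a]$ and $m-2$
                  elements outside $[a]$. As $0\le n-a-|X|\le m$, the number of
                  such sets is at most
                  \[
                      a\binom{n-a}{m-2}+O(n^{m-2})=aM+O(n^{m-2}).
                  \]
            \item $Q$ misses $[a]$ and $|Q\cap X|\le m-2$. Since
                  $Q\subseteq X\cup E$, there are $O(n^{m-2})$ such sets.
            \item $Q$ misses $[a]$ and $B=Q\cap X$ has size $m-1$. Then $Q=B$,
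                  or $Q=B+y$ with $y\in E$ and $y>a\ge x_1$. In both cases
                  $B\in\HH_1$, in the second by shiftedness. So there are at most
                  $(m+1)|\HH_1|$ such sets.
            \item $Q\in\binom Xm$. The family $\G\cap\binom Xm$ is shifted on the
                  ordered set $X$ and has matching number at most $a$. Its shadow
                  lies in $\HH_1$, because $x_1$ is smaller than every element of
                  $X$. By Lemma~\ref{lem:shadow}, there are at most $a|\HH_1|$
                  such sets.
        \end{enumerate}
        The total is at most $(a+m+1)|\HH_1|+aM+O(n^{m-2})$, and
        $n^{m-2}=O(M)$.
    \end{proof}

    The constant $C_1$ does not depend on the choice of $C_0\ge6m$. By
    \eqref{eq:t}, we can therefore choose $C_0$ so that $t-a>a+C_1$. As $M>0$,
    the two claims give $|\PP_a\setminus\G|>|\G\setminus\PP_a|$, that is,
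    $|\G|<|\PP_a|$.
\end{proof}

The second lemma shows that a matching of deficit at least $\ell$ forces many
$(m+1)$-sets to be missing. Versions of it appear in \cite{ChiWang,KSmore}.

\begin{lemma}\label{lem:high}
    Let $n=(m+1)s-\ell$ and $a=\ell-1\ge0$, and let $d\ge1$ be an integer with
    $a+d<s$. If $\F\subseteq2^{[n]}$ satisfies $\nu(\F)<s$ and
    $D(\F_{\le m})\ge a+d$, then
    \[
        |\Y_{m+1}|\ge\frac d{m+1}(s-a-d)^m.
    \]
\end{lemma}

\begin{proof}
    Take a matching in $\F_{\le m}$ of deficit at least $a+d$. Every member has
    deficit at least $1$, so we may assume that it has $q\le a+d$ members. The
    set $W$ of uncovered elements satisfies
    \[
        |W|\ge n-(m+1)q+a+d=(m+1)(s-q)+d-1.
    \]
    Choose $u\coloneqq\lfloor|W|/(m+1)\rfloor$ disjoint $(m+1)$-subsets of $W$
    uniformly at random. At most $s-q-1$ of them belong to $\F$, so at least
    $\lfloor\frac{d-1}{m+1}\rfloor+1\ge\frac d{m+1}$ of them belong to
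    $\Y_{m+1}$. Taking expectations, we get
    \[
        |\Y_{m+1}|\ge\frac d{m+1}\cdot\frac1u\binom{|W|}{m+1}
        \ge\frac d{m+1}\,u^m.
    \]
    Since $u\ge s-q\ge s-a-d$, the lemma follows.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

Put $K\coloneqq(4m+4)^{m+1}$ and $C\coloneqq\max\{C_0,K^2\}$, with $C_0$ from
Lemma~\ref{lem:low}. Let $a\coloneqq\ell-1$ and $P\coloneqq P(m,s,\ell;[a])$.
The hypothesis $2m(\ell+C)\le(m+1)s$ gives
\begin{equation}\label{eq:range}
    s>K^2,
    \qquad
    a+K\le\frac{3s}4,
    \qquad
    n\ge(2m-1)(a+K)+C_0.
\end{equation}
We shall also use that $[n]$ has at most $(n+1)^k\le((m+1)s)^k$ subsets of size
at most $k$.

We first let $\F\subseteq2^{[n]}$ be a shifted family with $\nu(\F)<s$, and show
that
\begin{equation}\label{eq:target}
    \F\subseteq P\qquad\text{or}\qquad|\F|<|P|.
\end{equation}
Since $P=\PP_a\cup\binom{[n]}{\ge m+1}$, we have
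\begin{equation}\label{eq:balance}
    |\F|-|P|\le|\F_{\le m}|-|\PP_a|-|\Y_{m+1}|.
\end{equation}
There are three cases, according to the value of $D\coloneqq D(\F_{\le m})$:
\[
    \text{Case I: }D\le a,
    \qquad
    \text{Case II: }a<D<a+K,
    \qquad
    \text{Case III: }D\ge a+K.
\]

\subsection{Proof of Case I}

By Lemma~\ref{lem:low}, either $\F_{\le m}\subseteq\PP_a$ or
$|\F_{\le m}|<|\PP_a|$. The first alternative gives $\F\subseteq P$, and the
second gives $|\F|<|P|$ by \eqref{eq:balance}.

\subsection{Proof of Case II}

By \eqref{eq:range}, Lemma~\ref{lem:low} applies with $D$ in place of $a$, so
$|\F_{\le m}|\le|\PP_D|$. Every member of $\PP_D\setminus\PP_a$ contains one of
the fewer than $K$ elements $a+1,\ldots,D$. Using $s>K^2$, and then
Lemma~\ref{lem:high} with $d=1$, we obtain
\[
    |\F_{\le m}|-|\PP_a|\le K((m+1)s)^{m-1}
    <\frac{(s/4)^m}{m+1}\le|\Y_{m+1}|.
\]
Hence $|\F|<|P|$ by \eqref{eq:balance}.

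\subsection{Proof of Case III}

Lemma~\ref{lem:high} with $d=K$ gives
\[
    |\Y_{m+1}|\ge\frac{K(s/4)^m}{m+1}=4((m+1)s)^m>|\F_{\le m}|,
\]
and again $|\F|<|P|$. This proves \eqref{eq:target}.

\subsection{Completion of the proof and equality cases}

Now let $\F\subseteq2^{[n]}$ be any family with $\nu(\F)<s$ and $|\F|\ge|P|$. A
shift that changes a family decreases the sum of all elements of all its members,
so finitely many shifts turn $\F$ into a shifted family. All families along the
way have size $|\F|$ and, by Lemma~\ref{lem:shift}, matching number less than
$s$. By \eqref{eq:target}, the last of them is $P$. Applying
Lemma~\ref{lem:unshift} to the shifts in reverse order shows that
$\F=P(m,s,\ell;L)$ for some $L\in\binom{[n]}{\ell-1}$. Conversely, each of these
families has size $|P(m,s,\ell)|$ and matching number less than $s$, as we saw in
Section~\ref{sec:intro}. This proves Theorem~\ref{thm:main}. \qed

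\end{document}
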